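\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Opt}[1]{\mathcal{OPT}(#1)}
\newcommand{\CC}{\mbox{\normalfont\scshape Contract-Cycles}}

\title{A Simpler Analysis of Cycle Contraction\\
for the Minimum Equivalent Digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum SCSS (strongly connected spanning subgraph) problem asks for the
fewest edges that keep a digraph strongly connected. Khuller, Raghavachari and
Young showed that greedily contracting cycles, with length threshold $k$, has a
performance guarantee $c_k$ that decreases to $\pi^2/6\approx1.645$.

This paper derives their theorem from one local fact: contracting a longest
cycle lowers the optimum by at least two if the cycle has at most three edges,
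and by at least one if it has four. The rest of the proof is a single
inequality, added up over the contractions.

The proof also gives better bounds for the same algorithm: $5/3$ for $k=4$ and
$13/8=1.625$ for all $k\ge5$. A separate argument gives $8/5$ for $k\ge6$.
The resulting guarantees are exact for every $k\le6$.
\end{abstract}

\section{Introduction}

Many edges of a digraph can often be discarded without changing which vertices
reach which. The \emph{minimum equivalent graph (MEG) problem} is to keep as few
as possible. The edges between strong components can be chosen optimally in
polynomial time \cite{AGU,MT}. What is left is the strongly connected case,
known as the \emph{minimum SCSS problem}, and any performance guarantee for that
case holds for the MEG problem as well.

Khuller, Raghavachari and Young \cite{KRY95} introduced the algorithm $\CC_k$.
It contracts cycles of at least $k$ edges while there are any, then contracts
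longest cycles until one vertex is left, and returns the edges of all these
cycles. Their main theorem says that the number of edges returned is at most
$c_k$ times the minimum, where
\begin{equation}\label{ck}
c_k=\frac1{k-1}+\sum_{i=1}^{k-1}\frac1{i^2},
\qquad
\frac{\pi^2}{6}\le c_k\le\frac{\pi^2}{6}+\frac1{(k-1)k}.
\end{equation}

Their proof first bounds the optimum from below in terms of the length of a
longest cycle. It then records the number of vertices left after each round of
the algorithm, rewrites the size of the output by summation by parts, applies
the lower bound separately to every round, and sums the resulting series.

\subsection{Our Results}

We ask instead how much the optimum falls in a single contraction. The answer is
needed only for longest cycles of at most four edges, and one argument covers
them all: walk around the cycle backwards, using paths of an optimal solution.
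Either this walk is a cycle on the same vertices or it meets itself. In both
cases the contraction makes some of its edges unnecessary.

This lemma replaces the lower bound in terms of cycle length, the
round-by-round vertex counts, the summation by parts and the series. It yields
the performance guarantee
\[
\frac{3q-2}{2q-2},\qquad\text{where } q=\min(k,5).
\]
This is at most $c_k$ for every $k\ge2$, and smaller for $k\ge4$. In particular,
$k=5$ already beats $\pi^2/6$. The algorithm is unchanged, and its choices among
eligible cycles remain arbitrary. The proof consists of Lemma~\ref{drop} and
Theorem~\ref{main}, and relies on no earlier result.

Section~\ref{six}, which is not needed for that proof, lowers the guarantee to
$8/5$ for $k\ge6$. Our bounds meet the lower bounds of \cite{KRY95} for all
$k\le6$; the analysis there left a gap for every $k\ge4$.

\subsection{Other Related Work}

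The closest earlier analysis of this algorithm, apart from \cite{KRY95}, is in
\cite{KRY96}. There the algorithm is modified to finish optimally, by bipartite
matching, once no cycle has more than three edges. The original summation then
gives $c_k-1/36$ for $k\ge4$. We borrow the notion of the \emph{return path} of
an edge from that paper.

The idea of paying for a contraction with a decrease in the optimum is not new.
Abu-Affash, Carmi and Parush Tzur \cite{ACP} use it for dual power assignment,
and they sharpen the analysis of \cite{KRY96} for symmetric digraphs. They rely
on finding a second cycle through the vertices of a given undirected cycle, and
our backward walk plays a similar role. Zhao, Nagamochi and Ibaraki \cite{ZNI}
and Grimmer \cite{Grimmer} obtain guarantees of $5/3$ and $8/5$ with other
contraction algorithms, analyzed by lower bounds from disjoint cuts. Our final
count, which balances two lower bounds against the number of contractions,
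follows the pattern in \cite{Grimmer}. In that work the subgraphs are specially
constructed so that contracting them removes cuts. What we add is that, in
general digraphs, the short cycles picked by the plain greedy rule already lower
the optimum.

Better ratios are available from more elaborate algorithms. Vetta \cite{Vetta}
and Berman, DasGupta and Karpinski \cite{BDK} present matching-based algorithms
with ratio $3/2$. Hajiaghayi and Yun \cite{HY}, who discuss gaps in those two
analyses, obtain $3/2-\varepsilon_0$ for a small constant $\varepsilon_0>0$.
These results do not bound the output of $\CC_k$.

\section{Preliminaries}\label{prelim}

Paths and cycles are directed and simple, and a cycle has at least two edges.
The \emph{inner} vertices of a path are those other than its first and last.
Throughout, $G$ is a strongly connected digraph and $\Opt G$ is the number of
edges in a minimum SCSS of $G$. A one-vertex graph has optimum zero.

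For a cycle $C$ of $G$ and a spanning subgraph $H$ of $G$, the
\emph{contraction} $H/C$ is obtained from $H$ by merging the vertices of $C$ and
discarding loops. If $H$ is strongly connected, so is $H/C$. We keep parallel
edges. Deleting duplicates, as in \cite{KRY95}, affects neither the optimum nor
the lengths of cycles.

The \emph{drop} of $C$ in $G$ is
\[
d(C)=\Opt G-\Opt{G/C}.
\]
Call a set $F$ of edges of a minimum SCSS $H$ \emph{spare} if $(H-F)/C$ is
strongly connected. In that case $d(C)\ge|F|$. The empty set is spare, so drops
are nonnegative.

\section{Lower Bounds on the Drop}

We show that a longest cycle, if it is short, always leaves some edges spare.

\begin{lemma}[Drop Lemma]\label{drop}
Let $C$ be a longest cycle of $G$, and let $\ell$ be its length.
If $\ell\le3$, then $d(C)\ge2$. If $\ell=4$, then $d(C)\ge1$.
\end{lemma}

\begin{proof}
Let $H$ be a minimum SCSS. For each edge $(u,v)$ of $C$, choose a \emph{return
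path} from $v$ to $u$ in $H$. It forms a cycle with $(u,v)$, so it has at most
$\ell-1$ edges. The return paths join into a closed walk that visits the
vertices of $C$ in reverse order.

If this walk is a cycle, it has no vertex outside $C$, because $C$ is longest.
Its $\ell\ge2$ edges become loops, so they form a spare set.

Otherwise some inner vertex $x$ of a return path $P$ lies on another return path
$Q$. Choose $x$ on $C$ if possible. Let $F$ consist of the edges of $P$ that
join $x$ to the first or last vertex of $P$. If $\ell\le3$, then $P$ has two
edges and $|F|=2$. If $\ell=4$, then $P$ has at most three edges and $|F|\ge1$.

It remains to see that $F$ is spare. If $x$ is on $C$, the edges of $F$ become
loops. If not, no return path has an inner vertex on $C$. Since $P$ and $Q$ have
different first vertices and different last vertices, $Q$ then uses no edge of
$F$. Thus $Q$ leads from $C$ to $x$ and from $x$ to $C$ in $H-F$, and after the
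contraction these two routes replace the edges of $F$.
\end{proof}

\section{Cycle-Contraction Algorithm}

For an integer $k\ge2$, the algorithm of \cite{KRY95} can be stated as follows.

\begin{tabbing}
\qquad\=9\quad\=\qquad\=\qquad\=\kill
\>$\CC_k(G)$\\
\>1\>\textbf{for} $i=k$ \textbf{down to} $2$\\
\>2\>\>\textbf{while} some cycle $C$ of $G$ has length $i$ or more\\
\>3\>\>\>Select the edges of $C$ and replace $G$ by $G/C$.\\
\>4\>\textbf{return} all selected edges
\end{tabbing}

The final graph is strongly connected and has no cycle, so it is a single
vertex. The selected edges strongly connect each set of merged vertices, so the
output is an SCSS. As noted in \cite{KRY95}, the running time is polynomial for
fixed $k$: in line~2, try to close each path of $i-1$ edges into a cycle.

A cycle of $G/C$ extends to a cycle of $G$ by inserting, if necessary, a path
along $C$. Hence contractions never increase the maximum cycle length, and
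during a round $i<k$ no cycle has more than $i$ edges. Consequently,
\emph{each contracted cycle either has at least $k$ edges or is a longest cycle
of the current graph.}

\begin{theorem}\label{main}
Let $q=\min(k,5)$. Every execution of $\CC_k(G)$ returns at most
$\frac{3q-2}{2q-2}\,\Opt G$ edges.
\end{theorem}

\begin{proof}
Each contracted cycle, with length $\ell$ and drop $d$ in the current graph,
satisfies
\begin{equation}\label{step}
\ell+\Bigl(\frac q2-1\Bigr)d\ \ge\ q.
\end{equation}
This is clear if $\ell\ge q$. Otherwise the cycle is longest and the Drop Lemma
applies: either $d\ge2$, or $\ell=4$, $q=5$ and $d\ge1$. Both cases give
\eqref{step}.

Let the input $G$ have $n$ vertices, and suppose that $t$ cycles with $A$ edges
in all are contracted. A cycle of length $\ell$ removes $\ell-1$ vertices, so
$t=A-(n-1)\ge A-\Opt G$. The drops add up to $\Opt G$. Adding \eqref{step} over
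the $t$ cycles therefore gives
\[
A+\Bigl(\frac q2-1\Bigr)\Opt G\ \ge\ qt\ \ge\ q\bigl(A-\Opt G\bigr),
\]
that is, $A\le\frac{3q-2}{2q-2}\,\Opt G$.
\end{proof}

The main theorem of \cite{KRY95} follows by comparing constants.

\begin{corollary}
For every $k\ge2$, the performance guarantee of $\CC_k$ is at most $c_k$.
\end{corollary}

\begin{proof}
For $k=2,3,4$, Theorem~\ref{main} gives $2$, $7/4$, $5/3$, while $c_k$ is $2$,
$7/4$, $61/36$. For $k\ge5$ it gives $13/8<\pi^2/6\le c_k$. (The estimates of
$c_k$ in \eqref{ck} just say that
$\frac1k\le\sum_{i\ge k}i^{-2}\le\frac1{k-1}$.)
\end{proof}

Table~\ref{bounds} compares the guarantees. Its last two columns are
established below.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$k$ & $c_k$ & Theorem~\ref{main} & Theorem~\ref{main6} & Lower Bound\\ \hline
3 & 1.750 & 1.750 & --- & 1.750\\
4 & 1.694 & 1.667 & --- & 1.667\\
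5 & 1.674 & 1.625 & --- & 1.625\\
6 & 1.664 & 1.625 & 1.600 & 1.600\\
$\to\infty$ & 1.645 & 1.625 & 1.600 & 1.500\\ \hline
\end{tabular}
\caption{Old and new bounds for $\CC_k$, rounded to three places.}
\label{bounds}
\end{table}

\subsection{Lower Bounds on the Performance Ratio}

The lower bound $\frac{3k-2}{2k-2}$ is due to \cite{KRY95}. For completeness we
give a version of their example.

Take a tree with $p\ge1$ non-leaf vertices, each of degree $k$. It has
$p(k-1)+1$ edges, so a closed walk that uses each edge once in each direction
has length $n=2p(k-1)+2$. Let $G$ have one vertex for each visit of this walk,
and join consecutive visits to form a directed Hamilton cycle. Then
$\Opt G=n$. For each non-leaf vertex of the tree, add to $G$ a directed cycle
through its $k$ visits.

The algorithm may begin by contracting these $p$ disjoint cycles. This leaves
the tree with each edge present in both directions, and all $n$ of these edges
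are then selected. The ratio is $(pk+n)/n$, which tends to $\frac{3k-2}{2k-2}$
as $p$ grows.

\section{An Improvement for $k\ge6$}\label{six}

With somewhat more work, return paths also handle cycles of five edges.

\begin{lemma}\label{five}
If a longest cycle $C$ of $G$ has length five, then $d(C)\ge1$.
\end{lemma}

\begin{proof}
Number the vertices along $C$ by the integers modulo $5$. A \emph{detour} is a
path from a vertex $i$ of $C$ to another vertex $j$ of $C$ with no inner vertex
on $C$. Its \emph{span} is $(j-i)\bmod 5\in\{1,2,3,4\}$. A detour of span $s$
forms a cycle with $5-s$ edges of $C$, so its length is at most its span.

Suppose $d(C)=0$, and choose $H$ and the return paths as in Lemma~\ref{drop}. No
edge of $H$ is spare, so every detour in $H$ has length, and hence span, at
least two. Cut the return paths into detours at their vertices on $C$. A return
path has at most four edges, and the spans of its detours add up to $4$ modulo
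$5$. It therefore consists of one detour of span $4$ or two of span $2$.

Regard these detours as the edges of a digraph on the vertices of $C$. They form
a closed walk, so this digraph has a cycle. That cycle uses at least three
detours, since two even spans cannot add up to $5$. These detours have at least
six edges in all, so they do not form a cycle of $G$. Thus two of them, $P$ and
$Q$, share an inner vertex. They have different first vertices and different
last vertices.

A shared inner vertex cannot be next to an end of $P$ along $P$: the edge
joining them would be spare, with $Q$ replacing it as in Lemma~\ref{drop}. The
same holds with $P$ and $Q$ exchanged. Hence both have length and span four, and
their only shared inner vertex is the middle vertex of each.

Say $P$ goes from $i+1$ to $i$ and $Q$ from $j+1$ to $j$, where $i\ne j$. We
cannot have both $j=i+1$ and $i=j+1$, so by symmetry assume $j\ne i+1$. The
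first half of $P$ and the second half of $Q$ form a detour of length four from
$i+1$ to $j$. Its span is less than four because $j\ne i$, a contradiction.
\end{proof}

\begin{theorem}\label{main6}
For $k\ge6$, every execution of $\CC_k(G)$ returns at most
$\frac85\,\Opt G$ edges.
\end{theorem}

\begin{proof}
With $q=6$, inequality \eqref{step} reads $\ell+2d\ge6$. By Lemmas \ref{drop}
and~\ref{five}, it holds for every contracted cycle. The count in the proof of
Theorem~\ref{main} now gives the ratio $\frac{3q-2}{2q-2}=\frac85$.
\end{proof}

So the unmodified algorithm with $k=6$ has a better guarantee than the bound
$\pi^2/6-1/36\approx1.617$ approached in \cite{KRY96} with the help of matching.

\section{Open Problems}

For $k\ge7$, the exact performance guarantee of $\CC_k$ lies between
$\frac{3k-2}{2k-2}$ and $\frac85$, and we have not determined it. Does it tend
to $3/2$ as $k$ grows? If so, cycle contraction alone would come arbitrarily
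close to the ratio of the matching-based algorithms.

\end{document}
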